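\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathopen{[}0,T\mathclose{[}}
\newcommand{\cE}{\mathcal{E}}

\title[A short proof of two limits in bipolar Euler-Poisson systems]
{A short proof of the zero-electron-mass and quasi-neutral limits \\ for bipolar Euler-Poisson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 35Q31, 35Q35; Secondary: 35L65.}
\keywords{Bipolar Euler-Poisson, zero-electron-mass limit, quasi-neutral limit, relative energy}

\begin{document}

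\begin{abstract}
Alves and Tzavaras proved stability estimates that justify, for dissipative weak solutions of the bipolar Euler-Poisson system, the zero-electron-mass limit and its combination with the quasi-neutral limit. We give a short, self-contained proof of both estimates. One computation for a single species serves for both limits and leaves one electric term to be bounded. That term is handled by testing the Poisson equation and by the standard $W^{2,p}$ estimate with $p=2d/(d+1)$. The Neumann function and Riesz potentials are not needed. The argument also extends the joint limit to two dimensions, and the zero-electron-mass limit to a larger range of adiabatic exponents.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the two-fluid plasma model
\begin{equation}\label{BEP}
\begin{split}
\partial_t\rho+\nabla\cdot(\rho u)&=0,\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla P_1(\rho)&=-\rho\nabla\phi,\\
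\partial_t n+\nabla\cdot(nv)&=0,\\
\varepsilon\big(\partial_t(nv)+\nabla\cdot(nv\otimes v)\big)+\nabla P_2(n)&=n\nabla\phi,\\
-\delta\Delta\phi&=\rho-n.
\end{split}
\end{equation}
It is posed for times in $\I$, on a smooth bounded domain $\Omega\subseteq\mathbb{R}^d$ with $d\ge2$ and outer normal $\nu$, and with $u\cdot\nu=v\cdot\nu=\nabla\phi\cdot\nu=0$ on $\partial\Omega$. The ions have density $\rho$ and velocity $u$, the electrons have density $n$ and velocity $v$, and $\phi$ is the electric potential. The parameter $\varepsilon>0$ is the mass ratio and $\delta>0$ is the square of the scaled Debye length.

Let $H_1,H_2$ be the internal energies, so that $rH_i''(r)=P_i'(r)$. For $\varepsilon=0$ the electron momentum balance says that $\nabla\phi=\nabla H_2'(n)$, and what remains is the adiabatic electron system
\begin{equation}\label{AE}
\begin{split}
\partial_t\rho+\nabla\cdot(\rho u)&=0,\\
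\partial_tu+(u\cdot\nabla)u+\nabla\big(H_1'(\rho)+H_2'(n)\big)&=0,\\
-\delta\Delta H_2'(n)&=\rho-n,
\end{split}
\end{equation}
with $u\cdot\nu=\nabla H_2'(n)\cdot\nu=0$. If $\delta=0$ as well, then $n=\rho$, and we reach the Euler equations with pressure $P_1+P_2$,
\begin{equation}\label{E}
\begin{split}
\partial_t\rho+\nabla\cdot(\rho u)&=0,\\
\partial_tu+(u\cdot\nabla)u+\nabla\big(H_1'(\rho)+H_2'(\rho)\big)&=0,
\end{split}
\end{equation}
with $u\cdot\nu=0$.

Limits of this kind were studied for smooth solutions in \cite{JuLi,Loeper,PengLiu,XuZhang}, among other works. Alves and Tzavaras \cite[Theorems 3.1 and 4.1]{AT} justified both passages for dissipative weak solutions of \eqref{BEP}, using the relative energy method of Dafermos and DiPerna \cite{Dafermos,DiPerna}. They view each limit solution as an approximate solution of \eqref{BEP} and derive a relative energy inequality for each limit, following \cite[Proposition 4.4]{AT22}. The remainders are bounded with the help of \cite[Lemmas 4.5--4.8]{AT22}. The potential requires three integration by parts formulas. One is obtained by approximation and $L^p$ elliptic theory. The other two, taken from \cite{Alves,AT22}, rest on pointwise bounds for the Neumann function and on estimates for Riesz potentials.

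We reprove both theorems in full. The method is still that of relative energy, and the proof is shortened in three ways.
\begin{enumerate}[(i)]
\item By the Poisson equation, the cross term in the relative electric energy is linear in the densities. It can therefore be included in the test function for the continuity equations. A computation for one species then yields one inequality for both limits. It asks for neither a Poisson equation nor an energy identity from the comparison state.
\item For $p=2d/(d+1)$, the Sobolev conjugate of $p$ equals its H\"older conjugate. Consequently a first derivative of $\phi$ is an admissible test function in the Poisson equation. One such test settles the joint limit.
\item With the same $p$, one weighted H\"older inequality settles the zero-electron-mass limit, with no distinction of cases according to the adiabatic exponent.
\end{enumerate}
Besides the Sobolev, H\"older and Gronwall inequalities, the only outside result used is the classical $L^p$ regularity for the Neumann problem, which \cite{AT} uses too.

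Several ingredients are borrowed. The relative energy and the comparison states are those of \cite{AT}, as is the use of elliptic regularity and Sobolev's inequality in the first limit. Subtracting a tested weak formulation from the energy inequality is the procedure of Feireisl, Jin and Novotn\'y \cite{FJN}. The test function in (ii) is the classical Rellich-Pohozaev multiplier. It produces the Maxwell stress, which plays the same role in \cite{AT} and in \cite{Brenier,CDGS,Chaudhuri,LT}. The weighted H\"older argument is familiar from inequalities of Csisz\'ar-Kullback type, see \cite{CJMTU}, and here takes the place of \cite[Lemma 4.7]{AT22}.

Section \ref{sec:BEP} sets out the hypotheses and proves the common inequality. The limit towards \eqref{AE} is Theorem \ref{thm:AE} in Section \ref{sec:AE}, and the limit towards \eqref{E} is Theorem \ref{thm:E} in Section \ref{sec:E}.

\section{The bipolar Euler-Poisson system}\label{sec:BEP}

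We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. A function of $(t,x)$ is called Lipschitz if it is globally Lipschitz on $\I\times\bar\Omega$; such a function is bounded.

\subsection{Pressure and internal energy}
The constitutive hypotheses are those of \cite{AT}. For $i=1,2$, the functions $H_i$ and $P_i$ are continuous on $[0,\infty[$, and $H_i$ is of class $C^3$ on $]0,\infty[$. For $r>0$,
\[
P_i(r)=rH_i'(r)-H_i(r),\qquad P_i'(r)=rH_i''(r)>0,\qquad |rP_i''(r)|\le\hat k_iP_i'(r).
\]
Moreover, $r^{-\gamma_i}H_i(r)$ has a finite positive limit as $r\to\infty$, for some $\gamma_i>1$. We put $\gamma=\min\{\gamma_1,\gamma_2\}$.

For $F=H_i$ or $F=P_i$, and for $r,\bar r>0$, let
\begin{equation}\label{taylor}
F(r|\bar r)=F(r)-F(\bar r)-F'(\bar r)(r-\bar r)=(r-\bar r)^2\int_0^1(1-\tau)F''\big(\bar r+\tau(r-\bar r)\big)\,d\tau ,
\end{equation}
extended to $r=0$ by continuity. Since $|P_i''|\le\hat k_iH_i''$, we have
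\begin{equation}\label{PH}
|P_i(r|\bar r)|\le\hat k_iH_i(r|\bar r).
\end{equation}

\subsection{Dissipative weak solutions}
To treat the two species together, set
\[
(r_1,w_1,m_1,\sigma_1)=(\rho,u,1,1),\qquad (r_2,w_2,m_2,\sigma_2)=(n,v,\varepsilon,-1).
\]
A \emph{dissipative weak solution} of \eqref{BEP} has non-negative densities and the regularity
\[
r_i\in C(\I;L^{\gamma_i}),\qquad r_iw_i\in C(\I;L^1),\qquad \sqrt{r_i}\,w_i,\ \nabla\phi\in C(\I;L^2),\qquad r_i\nabla\phi\in L^1(\I\times\Omega).
\]
For every $t\in\I$, every Lipschitz function $\chi$ and every Lipschitz field $\xi$ with $\xi\cdot\nu=0$ on $\partial\Omega$, it satisfies
\begin{align}
\int_\Omega r_i\chi\,dx\,\Big|_0^t&=\int_0^t\!\!\int_\Omega r_i(\partial_s+w_i\cdot\nabla)\chi\,dx\,ds,\label{mass}\\
\int_\Omega m_ir_iw_i\cdot\xi\,dx\,\Big|_0^t&=\int_0^t\!\!\int_\Omega m_ir_iw_i\cdot(\partial_s+w_i\cdot\nabla)\xi+P_i(r_i)\nabla\cdot\xi-\sigma_ir_i\,\xi\cdot\nabla\phi\,dx\,ds,\label{momentum}\\
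\delta\int_\Omega\nabla\phi\cdot\nabla\chi\,dx&=\int_\Omega(\rho-n)\chi\,dx.\label{poisson}
\end{align}
Both species have the constant mass $M$, and the total energy obeys
\begin{equation}\label{energy}
\cE(t)\le\cE(0),\qquad \cE=\int_\Omega\tfrac12\rho|u|^2+H_1(\rho)+\tfrac{\varepsilon}{2}n|v|^2+H_2(n)+\tfrac\delta2|\nabla\phi|^2\,dx .
\end{equation}

In \cite[Section 2.5]{AT} the balance laws and the energy inequality are written with test functions of compact support in time. The forms above follow by inserting a cut-off in time and using the assumed continuity. Equation \eqref{poisson} is the weak form of the Neumann problem for $\phi$. The formula $\phi=N*(\rho-n)/\delta$ of \cite[Section 4]{AT} represents the solution of this same problem, and we shall not need it.

\subsection{The Poisson equation}
We use the following classical result \cite{ADN}, \cite[Chapters 2 and 3]{Wehrheim}. Let $1<q<\infty$ and $k\in\{0,1\}$, and let $f\in W^{k,q}(\Omega)$ have mean zero. Then the problem $-\Delta\zeta=f$, $\nabla\zeta\cdot\nu=0$ has a solution $\zeta\in W^{k+2,q}(\Omega)$, unique up to a constant, and
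\begin{equation}\label{CZ}
\|\nabla\zeta\|_{W^{k+1,q}}\le C\|f\|_{W^{k,q}} .
\end{equation}
From now on
\[
p=\frac{2d}{d+1},\qquad\text{so that}\qquad p'=\frac{p}{p-1}=\frac{2d}{d-1}=\frac{dp}{d-p}\qquad\text{and}\qquad W^{1,p}(\Omega)\hookrightarrow L^{p'}(\Omega)\hookrightarrow L^2(\Omega).
\]

\begin{lemma}\label{lem:poisson}
Let $f\in L^p(\Omega)$ and $\zeta\in H^1(\Omega)$ satisfy $\int_\Omega\nabla\zeta\cdot\nabla\chi\,dx=\int_\Omega f\chi\,dx$ for all Lipschitz $\chi$. Then $\nabla\zeta\in W^{1,p}(\Omega)$, $\|\nabla\zeta\|_{p'}\le C\|f\|_p$, and the identity holds for all $\chi\in W^{1,p}(\Omega)$.
\end{lemma}

\begin{proof}
The choice $\chi=1$ shows that $f$ has mean zero. The solution given by \eqref{CZ} with $k=0$, $q=p$ lies in $H^1(\Omega)$ and satisfies the same identity, so it differs from $\zeta$ by a constant. This gives the first two claims. The third follows by density, since both sides of the identity are continuous in $\chi\in W^{1,p}(\Omega)$.
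\end{proof}

\subsection{Relative energy inequality}
A \emph{comparison state} consists of Lipschitz functions $\bar\rho,\bar u,\bar n,\bar v$ with $0<A\le\bar\rho,\bar n\le B$ and $\bar u\cdot\nu=\bar v\cdot\nu=0$ on $\partial\Omega$, together with the potential
\[
\bar\phi=H_2'(\bar n).
\]
We require that $\nabla\bar\phi$ be Lipschitz and that, almost everywhere,
\begin{equation}\label{state}
\partial_t\bar\rho+\nabla\cdot(\bar\rho\bar u)=0,\qquad
\partial_t\bar n+\nabla\cdot(\bar n\bar v)=0,\qquad
\partial_t\bar u+(\bar u\cdot\nabla)\bar u+\nabla\big(H_1'(\bar\rho)+\bar\phi\big)=0.
\end{equation}
With $\psi=\phi-\bar\phi$, the relative energy is
\begin{equation}\label{Phi}
\Phi=\int_\Omega\tfrac12\rho|u-\bar u|^2+H_1(\rho|\bar\rho)+\tfrac\varepsilon2n|v-\bar v|^2+H_2(n|\bar n)+\tfrac\delta2|\nabla\psi|^2\,dx .
\end{equation}
All of its terms are non-negative, and it is a bounded function of time.

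Below, $C$ and $c$ denote positive constants that depend only on $\Omega$, $H_1$, $H_2$, the comparison state and an upper bound for $M$. They are independent of $\varepsilon$, $\delta$ and $t$, and they do not depend on the weak solution in any other way. A bound for $M$ is automatic when $\Phi(0)$ is bounded, because $H_1$ grows superlinearly.

\begin{proposition}\label{prop}
For any dissipative weak solution, any comparison state and any $t\in\I$,
\begin{equation}\label{REI}
\Phi(t)\le\Phi(0)+\int_0^tC(\Phi+\varepsilon)+\Sigma\,ds,\qquad\text{where}\qquad
\Sigma=\int_\Omega\big(\rho\bar u-n\bar v-\delta\nabla\partial_t\bar\phi\big)\cdot\nabla\psi\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Put $(\bar r_1,\bar w_1)=(\bar\rho,\bar u)$, $(\bar r_2,\bar w_2)=(\bar n,\bar v)$ and $\bar\mu_i=H_i'(\bar r_i)+\sigma_i\bar\phi$. Expand the squares in \eqref{Phi}, use $H_i(r|\bar r)=H_i(r)-rH_i'(\bar r)+P_i(\bar r)$, and apply \eqref{poisson} with $\chi=\bar\phi$. This gives
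\begin{equation}\label{split}
\Phi=\cE-L_1-L_2+\tfrac\delta2\|\nabla\bar\phi\|_2^2,\qquad
L_i=\int_\Omega m_ir_iw_i\cdot\bar w_i+r_i\big(\bar\mu_i-\tfrac12m_i|\bar w_i|^2\big)-P_i(\bar r_i)\,dx .
\end{equation}

Fix a species and drop its index. Write $z=w-\bar w$ and $D=\partial_t+\bar w\cdot\nabla$. Take $\xi=\bar w$ in \eqref{momentum} and $\chi=\bar\mu-\frac12m|\bar w|^2$ in \eqref{mass}. Then $L$ is absolutely continuous, and
\[
\frac{dL}{dt}=\int_\Omega mrz\cdot(D+z\cdot\nabla)\bar w+r(D+z\cdot\nabla)\bar\mu+P(r)\nabla\cdot\bar w-\sigma r\bar w\cdot\nabla\phi-\partial_tP(\bar r)\,dx .
\]
Since $D\bar r=-\bar r\,\nabla\cdot\bar w$ and $\bar w\cdot\nu=0$, we have
\[
D\bar\mu=-P'(\bar r)\nabla\cdot\bar w+\sigma D\bar\phi,\qquad
\int_\Omega\partial_tP(\bar r)\,dx=\int_\Omega\big(P(\bar r)-\bar rP'(\bar r)\big)\nabla\cdot\bar w\,dx .
\]
Therefore
\begin{equation}\label{dL}
\frac{dL}{dt}=\int_\Omega mrz\cdot(z\cdot\nabla)\bar w+P(r|\bar r)\nabla\cdot\bar w+rz\cdot(mD\bar w+\nabla\bar\mu)+\sigma r(\partial_t\bar\phi-\bar w\cdot\nabla\psi)\,dx .
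\end{equation}

The first two terms contribute at most $C\Phi$ in absolute value, by \eqref{PH}. The third vanishes for the ions, by \eqref{state}. For the electrons $\bar\mu=0$, so the third term contributes at most
\[
C\varepsilon\int_\Omega n|v-\bar v|\,dx\le C\varepsilon\int_\Omega n+n|v-\bar v|^2\,dx\le C(\varepsilon+\Phi).
\]
Add the last terms of \eqref{dL} for the two species and apply \eqref{poisson} with $\chi=\partial_t\bar\phi(t,\cdot)$, which is Lipschitz for almost every $t$. We obtain
\[
\frac{d}{dt}\Big(\tfrac\delta2\|\nabla\bar\phi\|_2^2-L_1-L_2\Big)\le C(\Phi+\varepsilon)+\int_\Omega\delta(\nabla\bar\phi-\nabla\phi)\cdot\nabla\partial_t\bar\phi+(\rho\bar u-n\bar v)\cdot\nabla\psi\,dx .
\]
The last integral is $\Sigma$. Integrate in time and use \eqref{split} and \eqref{energy}.
\end{proof}

\section{Zero-electron-mass limit}\label{sec:AE}

As in \cite{AT}, we normalize $\delta=1$ in this section. A \emph{strong solution} of \eqref{AE} is a Lipschitz triple $(\bar\rho,\bar u,\bar n)$, with densities bounded away from zero, that satisfies \eqref{AE} almost everywhere and satisfies the boundary conditions. With $\bar\phi=H_2'(\bar n)$, we also require $\nabla\bar\phi$ and $\nabla\partial_t\bar\phi$ to be Lipschitz. Remark \ref{rem:reg} shows that the strong solutions of \cite{AT} have this regularity.

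Define the Lipschitz field $\bar v$ by
\begin{equation}\label{vbar}
\bar n\bar v=\bar\rho\bar u-\nabla\partial_t\bar\phi .
\end{equation}
Differentiating $-\Delta\bar\phi=\bar\rho-\bar n$ and $\nabla\bar\phi\cdot\nu=0$ in time gives $\partial_t\bar n+\nabla\cdot(\bar n\bar v)=0$ and $\bar v\cdot\nu=0$. Thus we have a comparison state, and $\Phi$ is defined by \eqref{Phi}.

\begin{theorem}\label{thm:AE}
Let $d\ge2$ and $\gamma\ge2-\frac1d$, and fix a strong solution of \eqref{AE}. For every $\varepsilon>0$, every dissipative weak solution of \eqref{BEP} satisfies
\begin{equation}\label{estAE}
\Phi(t)\le e^{CT}\big(\Phi(0)+\varepsilon\big),\qquad t\in\I .
\end{equation}
In particular, $\Phi\to0$ uniformly on $\I$ whenever $\varepsilon\to0$ and $\Phi(0)\to0$.
\end{theorem}

\subsection{Bounds for the relative energy}
The proof needs one lower bound for the relative internal energy.

\begin{lemma}\label{lem:CK}
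Let $\frac1d\le\theta\le\frac2{d+1}$ and $\gamma_i\ge2-\theta$. If $0\le r\in L^{\gamma_i}(\Omega)$ and $\bar r:\Omega\to[A,B]$ is measurable, then
\[
\|r-\bar r\|_p^2\le C\|1+r\|_{\theta d}^{\theta}\int_\Omega H_i(r|\bar r)\,dx .
\]
\end{lemma}

\begin{proof}
By the growth of $H_i$, there is $R\ge B$ such that $H_i(r|\bar r)\ge c(1+r)^{2-\theta}$ wherever $r\ge R$. Wherever $r\le R$, the part $\tau\le\frac12$ of the integral in \eqref{taylor} gives $H_i(r|\bar r)\ge\frac38(r-\bar r)^2\min_{[A/2,R]}H_i''$. Hence
\[
H_i(r|\bar r)\ge c\,(r-\bar r)^2(1+r)^{-\theta}\qquad\text{in }\Omega .
\]
H\"older's inequality with the exponents $2/p$ and $d+1$ gives
\[
\|r-\bar r\|_p^2\le\Big(\int_\Omega(1+r)^{\theta d}\,dx\Big)^{1/d}\int_\Omega(r-\bar r)^2(1+r)^{-\theta}\,dx .
\]
The two inequalities prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AE}]
By \eqref{vbar},
\[
\Sigma=\int_\Omega\big((\rho-\bar\rho)\bar u-(n-\bar n)\bar v\big)\cdot\nabla\psi\,dx .
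\]
Since $\gamma\ge2-\frac1d\ge p$, Lemma \ref{lem:poisson} applies with $\zeta=\psi$ and $f=(\rho-\bar\rho)-(n-\bar n)$. Thus
\begin{equation}\label{SigmaAE}
|\Sigma|\le C\big(\|\rho-\bar\rho\|_p+\|n-\bar n\|_p\big)\|\nabla\psi\|_{p'}\le C\big(\|\rho-\bar\rho\|_p^2+\|n-\bar n\|_p^2\big).
\end{equation}
Use Lemma \ref{lem:CK} with $\theta=1/d$. As $\|1+\rho\|_1=\|1+n\|_1=|\Omega|+M$, we get $|\Sigma|\le C\Phi$. By \eqref{REI}, the function $y=\Phi+\varepsilon$ satisfies $y(t)\le y(0)+C\int_0^ty\,ds$, and Gronwall's inequality gives \eqref{estAE}.
\end{proof}

\begin{remark}\label{rem:reg}
The strong solutions of \cite[Section 3]{AT} are Lipschitz, and the derivatives assumed bounded there include $\nabla^2\bar\rho$, $\nabla^2\bar u$, $\nabla^2\bar n$, $\nabla\partial_t\bar n$ and $\partial_t^2\bar n$. By the chain rule, $\nabla\bar\phi$ is then Lipschitz. The first two equations of \eqref{AE} show that $\nabla\partial_t\bar\rho$ and $\nabla\partial_t\bar u$ are bounded, and then that $\partial_t\bar\rho$ is Lipschitz. So $g=\partial_t(\bar\rho-\bar n)$ is Lipschitz.

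Let $G$ be the linear map $f\mapsto\nabla\zeta$ of \eqref{CZ}, so that $\nabla\partial_t\bar\phi(t)=Gg(t)$. Taking $q>d$ shows that $G$ is bounded from $L^\infty$ to $L^\infty$ and from $W^{1,\infty}$ to $W^{1,\infty}$, on functions of mean zero. The first bound makes $\nabla\partial_t\bar\phi$ Lipschitz in $t$, and the second makes it Lipschitz in $x$.
\end{remark}

\begin{remark}\label{rem:range}
Theorem \ref{thm:AE} remains true for all $\gamma\ge\frac{2d}{d+1}$, with $C$ allowed to depend on $T$. To see this, compare \eqref{energy} and \eqref{Phi} term by term. The mass bound, the inequality $|a+b|^2\le2|a|^2+2|b|^2$ and $H_i\ge-C$ give
\[
\Phi\le2\cE+C(1+\varepsilon),\qquad\cE\le2\Phi+C(1+\varepsilon).
\]
Hence $\Phi(t)\le4\Phi(0)+C(1+\varepsilon)$, which implies \eqref{estAE} when $\Phi(0)+\varepsilon\ge1$. Otherwise $\cE(t)\le\cE(0)\le C$, so $\|\rho\|_p+\|n\|_p\le C$. Then \eqref{SigmaAE} and Lemma \ref{lem:CK} with $\theta=\frac2{d+1}$ give $|\Sigma|\le C\Phi$, and the proof ends as before.
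\end{remark}

\section{Joint zero-electron-mass and quasi-neutral limits}\label{sec:E}

A \emph{strong solution} of \eqref{E} is a Lipschitz pair $(\bar\rho,\bar u)$, with $\bar\rho$ bounded away from zero and $\nabla H_2'(\bar\rho)$ Lipschitz, that satisfies \eqref{E} almost everywhere and has $\bar u\cdot\nu=0$. This covers the strong solutions of \cite[Section 4]{AT}: there $\nabla^2\bar\rho$ and $\nabla^2\bar u$ are bounded, and so $\nabla\partial_t\bar\rho$ is bounded by the continuity equation. We obtain a comparison state by setting
\[
\bar n=\bar\rho,\qquad\bar v=\bar u,\qquad\bar\phi=H_2'(\bar\rho),
\]
and $\Phi$ is again defined by \eqref{Phi}. No boundary condition is imposed on $\bar\phi$. The following theorem is stated in \cite{AT} for $d\ge3$.

\begin{theorem}\label{thm:E}
Let $d\ge2$ and $\gamma\ge\frac{2d}{d+1}$, and fix a strong solution of \eqref{E}. For all $\varepsilon,\delta>0$, every dissipative weak solution of \eqref{BEP} satisfies
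\begin{equation}\label{estE}
\Phi(t)\le e^{CT}\big(\Phi(0)+\varepsilon+\delta\big),\qquad t\in\I .
\end{equation}
In particular, $\Phi\to0$ uniformly on $\I$ whenever $(\varepsilon,\delta)\to(0,0)$ and $\Phi(0)\to0$.
\end{theorem}

\begin{proof}
Here
\[
\Sigma=\int_\Omega(\rho-n)\,\bar u\cdot\nabla\psi-\delta\nabla\partial_t\bar\phi\cdot\nabla\psi\,dx .
\]
Since $\gamma\ge p$, Lemma \ref{lem:poisson} applies with $\zeta=\delta\phi$ and $f=\rho-n$. It shows that $\nabla\phi\in W^{1,p}(\Omega)$, and hence that $\chi=\bar u\cdot\nabla\psi\in W^{1,p}(\Omega)$ is admissible in \eqref{poisson}. This choice gives
\[
\Sigma=\delta\int_\Omega\nabla\phi\cdot\nabla(\bar u\cdot\nabla\phi)-\nabla\phi\cdot\nabla(\bar u\cdot\nabla\bar\phi)-\nabla\partial_t\bar\phi\cdot\nabla\psi\,dx .
\]
Because $\nabla\phi\in L^{p'}$ and $\nabla^2\phi\in L^p$, the function $|\nabla\phi|^2$ belongs to $W^{1,1}(\Omega)$. The product rule and the divergence theorem, with $\bar u\cdot\nu=0$, give
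\[
\int_\Omega\nabla\phi\cdot\nabla(\bar u\cdot\nabla\phi)\,dx
=\int_\Omega\nabla\bar u:\nabla\phi\otimes\nabla\phi+\tfrac12\bar u\cdot\nabla|\nabla\phi|^2\,dx
=\int_\Omega\nabla\bar u:\nabla\phi\otimes\nabla\phi-\tfrac12|\nabla\phi|^2\,\nabla\cdot\bar u\,dx .
\]
The regularity of $\phi$ has been used only qualitatively, so no negative power of $\delta$ appears. The functions $\nabla\bar u$, $\nabla(\bar u\cdot\nabla\bar\phi)$ and $\nabla\partial_t\bar\phi$ are bounded, and $|\nabla\phi|\le|\nabla\psi|+C$. Consequently
\[
|\Sigma|\le C\delta\int_\Omega1+|\nabla\psi|^2\,dx\le C(\delta+\Phi).
\]
By \eqref{REI}, the function $y=\Phi+\varepsilon+\delta$ satisfies $y(t)\le y(0)+C\int_0^ty\,ds$, and Gronwall's inequality gives \eqref{estE}.
\end{proof}

\end{document}
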